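\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title[Quartic surfaces with many singular points]{Quartic surfaces with many singular points and the varieties of nodal quartics (char=2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the normal quartic surfaces with at least $11$ singular points over an algebraically closed field of characteristic $2$. In particular, if there are $12$ singular points and the minimal resolution is not a supersingular K3 surface, then all of them are nodes and the equation is $x_1x_2x_3x_4+q^2=0$. We also determine, for every $\nu$, the irreducible components of the variety of quartics with $\nu$ nodes. This variety is irreducible for $\nu=11,12,14$ and empty for $\nu=13$.
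\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{F=0\}\subset\PP^3$ be a normal quartic surface in characteristic $2$, with minimal resolution $S$. Following earlier work of Catanese \cite{Ca1}, Catanese and Sch\"utt obtained sharp bounds for the number of its singular points.

\begin{theo}[{\cite[Thm.\ 1]{CS2}, \cite[Thm.\ 2]{CS3}}]
\label{thm:CS}
There are at most $14$ singular points on $X$, and at most $12$ unless $S$ is a supersingular K3 surface. When the second bound is attained and $S$ is not supersingular, the singularities are nodes, apart from at most three points of type $A_2$. The varieties of quartics with $14$ and with $12$ nodes have components of dimensions $24$ and $22$, respectively.
\end{theo}

This leaves open whether the points of type $A_2$ occur, whether there are other components, and what the extremal surfaces are. Our first result answers these questions. It starts at $11$ singular points and makes no assumption on $S$.

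\begin{theo}
\label{thm:main}
Assume that $X$ has at least $11$ singular points. Then they are rational double points, and in suitable coordinates one of the following holds, where $q$ denotes a quadratic form.
\begin{enumerate}
\item[(I)] $F=x_1x_2x_3x_4+q^2$. The singularities are $12A_1$ or $10A_1+A_3$.
\item[(II)] $F=x_1x_2(x_3x_4+x_1^2+x_2^2)+q^2$ with $q(1,1,0,0)=0$. The singularities are $11A_1$ or $10A_1+A_2$.
\item[(III)] $F=ax_4^4+x_4^2\,g(x_1,x_2,x_3)+b(x_1,x_2,x_3)$. The singularities are one of
\begin{gather*}
14A_1,\quad 12A_1+A_3,\quad 11A_1+A_5,\quad 10A_1+2A_3,\\
10A_1+A_7,\quad 9A_1+A_3+A_5,\quad 8A_1+3A_3,\\
10A_1+D_4,\quad 10A_1+D_5,\quad 10A_1+E_6.
\end{gather*}
\end{enumerate}
The K3 surface $S$ is ordinary in cases {\rm (I)} and {\rm (II)}, and supersingular in case {\rm (III)}. All fourteen configurations occur.
\end{theo}

\begin{cor}
\label{cor:12}
If $X$ has $12$ singular points and $S$ is not a supersingular K3 surface, then all $12$ are nodes, $S$ is ordinary, and $X$ belongs to family {\rm (I)}. If $S$ is neither an ordinary nor a supersingular K3 surface, then $X$ has at most $10$ singular points.
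\end{cor}

The second result covers every number of nodes. Let $\sF_\nu\subset\PP^{34}$ be the variety of quartics whose singular locus consists of exactly $\nu$ nodes.

\begin{theo}
\label{thm:nodal}
The number of irreducible components of $\sF_\nu$ is as follows:
\[
\begin{array}{c||c|c|c|c|c|c|c|c|c}
\nu & \leq 5 & 6,7 & 8,9 & 10 & 11 & 12 & 13 & 14 & \geq 15\\
\hline
\text{components} & 1&2&3&5&1&1&0&1&0
\end{array}
\]
For $\nu\leq12$ all components have dimension $34-\nu$, while $\dim\sF_{14}=24$. The general member of $\sF_{14}$, and of exactly one component of $\sF_{10}$, is supersingular. The general member of every other component is ordinary.
\end{theo}

Equations for the components with $\nu\leq12$ are given in \ref{ss:families} and \ref{ss:special}. Over $\mathbb C$ the corresponding problem goes back to Rohn (see \cite{Je}) and was solved in \cite{Ca2}. The numbers of components found there agree with ours for $\nu\leq10$, but they are $4,4,2,1,1,1$ for $\nu=11,\dots,16$.

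Family (I) appears in \cite[\S3.8]{CS3}. Family (III) is studied in \cite[\S3]{CS2}, where it is shown to give a component of $\sF_{14}$. The point here is that, together with (II), they exhaust all possibilities.

The proofs do not use Theorem \ref{thm:CS}. They rest on the scheme $\{dF=0\}\subset\PP^3$, whose analogue for plane curves was used in \cite{Ca1,CS2}. This scheme does not change if a square is added to $F$, and it contains a curve of degree at least $4$ as soon as $X$ has $11$ singular points. Moreover, an ordinary quartic differs from a symmetric determinant by a square; for symmetric determinantal equations of plane curves in characteristic $2$, compare \cite{II}.

\medskip

\emph{Convention:} The ground field $K$ is algebraically closed of characteristic $2$. A K3 surface is supersingular if $\rho=22$. It is ordinary if Frobenius is non-zero on $H^2(\hol)$, and then $\rho\leq20$ by \cite{Ar}. The letters $l,m$ denote linear forms, $g,q$ quadratic forms, and $h$ a cubic form. The coordinate points are $e_1,\dots,e_4$.

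\section{The critical scheme}
\label{s:crit}

Let $V$ be the space of quartic forms and $\bar V$ its quotient by the subspace of squares, so that $\dim\bar V=25$. We write $F\equiv F'$ if $F$ and $F'$ have the same class in $\bar V$. Sorting monomials by the parity of their exponents gives a unique expression
\begin{equation}
\label{eq:F}
F\equiv c\,x_1x_2x_3x_4+\sum_{i<j}x_ix_j\,l_{ij}^2,\qquad c\in K.
\end{equation}
We put $l_{ji}=l_{ij}$, $l_{ii}=0$ and
\[
P=l_{12}l_{34}+l_{13}l_{24}+l_{14}l_{23}.
\]
Since $\partial_i^2=0$, a linear change of coordinates multiplies the operator $D=\partial_1\partial_2\partial_3\partial_4$ by a non-zero constant. Hence the vanishing of $c=DF$ does not depend on the coordinates.

By Euler's relation, $dF$ is a section of $\Omega^1_{\PP^3}(4)$. Its zero scheme $Z$, defined by the four cubics $F_i=\partial_iF$, is the \emph{critical scheme}. It depends only on the class of $F$. In a standard affine chart it is defined by the three partial derivatives of the dehomogenized equation, which we always call $f$. The singular scheme of $X$ is $T=Z\cap X$, and its length at $p$ is the Tjurina number $\tau_p$.

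As $X$ is normal, $\dim Z\leq1$. Let $\Gamma\subset Z$ be the Cohen--Macaulay curve, possibly empty, obtained by discarding isolated and embedded points. We set
\begin{gather*}
\nu=|\Sing X|,\qquad d=\deg\Gamma,\qquad d_0=\deg\Gamma_{\rm red},\\
\lambda=\text{length of }\ker(\hol_Z\to\hol_\Gamma).
\end{gather*}

\subsection{Local structure}

The Hessian of $f$ is an alternating $3\times3$ matrix, so its rank at any point is $0$ or $2$.

\begin{lemma}
\label{lem:local}
\begin{enumerate}
\item[(i)] An isolated point of $Z$ has length at least $2$. Every singular point has $\tau_p\geq2$, and a node has $\tau_p=2$.
\item[(ii)] At a singular point $p$ with non-zero Hessian there are formal coordinates with $f=uv+\gamma(z)$, and $p$ has type $A_{k-1}$, where $k$ is the order of $\gamma$. If moreover $p\in\Gamma$, then $Z$ is a smooth curve at $p$, and $k=\tau_p$ is even.
\item[(iii)] A reduced curve $C\subset Z$ contains at most $2\deg C$ singular points of $X$.
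\end{enumerate}
\end{lemma}

\begin{proof}
The tangent space of $Z$, and of $T$ at a singular point, is the kernel of the Hessian. This gives the inequalities in (i), and $uv+z^2$ has Tjurina number $2$. The normal form in (ii) is the splitting lemma \cite{GK}. In these coordinates $Z=\{u=v=\gamma'=0\}$, which is a curve only if $\gamma$ is a square. For (iii), note that $f$ has zero differential on the normalization of each component of $C$, and is not zero there. Hence the divisor of $F$, of total degree $4\deg C$, has even multiplicities.
\end{proof}

\subsection{Counting critical points}

\begin{lemma}
\label{lem:20}
We have $\lambda+4d+2\chi(\hol_\Gamma)=20$.
\end{lemma}

\begin{proof}
The bundle $\Omega^1(4)$ has determinant $\hol(8)$ and $c_3=20$. Thus the Koszul complex of $dF$ has Euler characteristic $20$. Since $Z$ has codimension at least $2$, its only homology sheaves are $\mathcal H_0=\hol_Z$ and
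\[
\mathcal H_1\cong\mathcal Ext^2(\hol_Z,\hol(-8))=\mathcal Ext^2(\hol_\Gamma,\hol(-8))=\omega_\Gamma(-4),
\]
see \cite[Thm.\ 1.6.16]{BH}. Now $\chi(\hol_Z)=\lambda+\chi(\hol_\Gamma)$, and duality on $\Gamma$ gives $\chi(\mathcal H_1)=-4d-\chi(\hol_\Gamma)$.
\end{proof}

\begin{prop}
\label{prop:d3}
If $d_0\leq3$, then $\nu\leq10$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:20},
\begin{equation}
\label{eq:nu}
\nu\leq2d_0+\lambda/2=10-\chi(\hol_\Gamma)-2(d-d_0).
\end{equation}
So we may assume $d>0$. Let $\Delta\subset\PP^2$ be a general plane section of $\Gamma$. The sequences $0\to\sI_\Gamma(k-1)\to\sI_\Gamma(k)\to\sI_\Delta(k)\to0$ give
\[
1-\chi(\hol_\Gamma)\leq h^1(\hol_\Gamma)=h^2(\sI_\Gamma)\leq\sum_{k\geq1}h^1(\PP^2,\sI_\Delta(k)).
\]
For $d\leq3$ the sum is at most $1$, and \eqref{eq:nu} gives the claim.

Let $d\geq4$. The scheme $\Delta$ lies in a complete intersection of two plane cubics. Hence it does not lie on a line, and the terms of the sum are at most $d-3,\ d-4,\ 1,\ 0,\dots$; for $k\geq3$ these are the values for the complete intersection. Thus $\chi(\hol_\Gamma)\geq7-2d$, and $\nu\leq3+2d_0\leq9$.
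\end{proof}

\subsection{Critical curves on planes and quadrics}

The first part of the next lemma is a familiar property of exact forms in characteristic $2$, compare \cite[\S3]{KKS}.

\begin{lemma}
\label{lem:square}
Let $Y=\{y=0\}$ be a plane or an irreducible quadric, and $C\subset Y\cap Z$ a reduced curve.
\begin{enumerate}
\item[(i)] The form $d(F|_Y)$ vanishes to order at least $2$ along $C$.
\item[(ii)] If $\deg C\geq2\deg Y$, then $F\equiv yy'$ for some form $y'$.
\item[(iii)] If $F\equiv yy'$, then $Z$ contains the scheme $\{y=y'=0\}$, and as a set $Z\cap Y=\{y=y'=0\}\cup\Sing Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a general point of $C$, take formal coordinates $s,t$ on $Y$ with $C=\{s=0\}$, and write $f|_Y=a_0^2+a_1^2s+a_2^2t+a_3^2st$. The partial derivatives $a_1^2+a_3^2t$ and $a_2^2+a_3^2s$ vanish for $s=0$. Hence $s$ divides $a_1,a_2,a_3$, which proves (i).

A general plane section $B$ of $Y$ is a smooth rational curve, and $\Omega^1_B(4)$ has degree $4\deg Y-2$. In the situation of (ii), its section $d(F|_B)$ has at least $4\deg Y$ zeros by (i), so it vanishes. Varying $B$, we get $d(F|_Y)=0$. Therefore $F$ is a square in the fraction field of the homogeneous coordinate ring of $Y$. This ring is normal, and (ii) follows. Part (iii) is read off from $dF=y\,dy'+y'dy$.
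\end{proof}

\section{Quartics with at least 11 singular points}

We call $X$ \emph{strange} if $F_4=0$ in suitable coordinates, that is, if its equation has the shape (III). A strange quartic has $c=0$. We treat in turn the case $c\neq0$, the non-strange quartics with $c=0$, and the strange ones.

\subsection{The associated symmetroid}

For $c\neq0$ we put
\begin{equation}
\label{eq:G}
G=c\,x_1x_2x_3x_4+\sum_{i<j}x_ix_jl_{ij}^2+c^{-1}P^2,
\end{equation}
and call $G$ the \emph{symmetroid} of $F$. It depends only on the class of $F$, and $F=G+q^2$ for a unique $q$.

\begin{lemma}
\label{lem:sym}
There is a symmetric $4\times4$ matrix $M$ of linear forms such that $G=c\det M$ and, as sets,
\[
Z=\Sing G=\{\rk M\leq2\},\qquad \Sing X=\Sing G\cap\{q=0\}.
\]
\end{lemma}

\begin{proof}
We may assume $c=1$. Take
\[
M=\begin{pmatrix}
x_1&l_{34}&l_{24}&l_{23}\\
l_{34}&x_2&l_{14}&l_{13}\\
l_{24}&l_{14}&x_3&l_{12}\\
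l_{23}&l_{13}&l_{12}&x_4
\end{pmatrix}.
\]
In the expansion of $\det M$, the terms of a permutation and of its inverse cancel unless the two coincide. This gives $\det M=G$. The off-diagonal entries occur only through their squares, so the $F_i$ are the diagonal entries of the adjugate of $M$. Hence the adjugate is alternating at every $p\in Z$.

If $M(p)$ had rank $3$, its adjugate would have rank $1$, which is impossible for an alternating matrix. If $M(p)$ were invertible, it would be alternating like its inverse, and all coordinates of $p$ would vanish. Thus $Z\subset\{\rk M\leq2\}\subset\Sing G\subset Z$.
\end{proof}

\begin{prop}
\label{prop:ord}
Assume $c\neq0$. If $d_0\geq4$, then $G$ is reducible. If $d_0\geq5$ or $\nu\geq11$, then $G=l_1l_2g$. If $\nu\geq11$, then $X$ is as in {\rm (I)} or {\rm (II)} of Theorem \ref{thm:main}, and the four configurations listed there occur.
\end{prop}

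\begin{proof}
The surface $G=0$ is reduced, since $\dim Z\leq1$. If it is irreducible, a general plane section is an irreducible quartic curve with at least $d_0$ singular points. Then $d_0\leq3$, and $\nu\leq10$ by Proposition \ref{prop:d3}.

The singular locus of an irreducible cubic surface is a line or consists of at most four points. So if $G=lh$ with $h$ irreducible, then $d_0\leq4$ and $\nu\leq6+4$ by Lemma \ref{lem:local} (iii). If $G$ is a product of two irreducible quadrics, then $d_0\leq4$ and $\nu\leq8+2$. This proves the first two assertions. From now on let $\nu\geq11$ and $G=l_1l_2g$.

Suppose that $g$ is reducible. The four linear factors of $G$ have determinant $c\neq0$, so we may take $G=x_1x_2x_3x_4$. The singular points of $X$ are the zeros of $q$ on the six edges of this tetrahedron. If $q$ vanished at a vertex, there would be at most $1+3+6$ of them. Hence each edge carries either two simple zeros, which are nodes, or one double zero, which has type $A_3$ by Lemma \ref{lem:local} (ii). This gives (I). For $q=\sum x_i^2+\sum_{i<j}a_{ij}x_ix_j$, the double zeros correspond to the vanishing $a_{ij}$, so both configurations occur.

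Suppose that $g$ is irreducible. Then $\Sing G$ is the union of $\Sing g$ and of the reduced curve $C$ along which two of the three factors vanish. Since $\nu\geq11$, the curve $C$ has degree $5$ and meets $\{q=0\}$ in $10$ distinct points, and $g$ is a cone whose vertex $p\notin C$ satisfies $q(p)=0$. The $10$ points are transversal intersections at smooth points of $C$. There $f=uv+z^2$, so they are nodes.

The vertex $p$ lies on neither plane, so we may assume $l_i=x_i$ and $p=(1,1,0,0)$. Then $g$ is a form in $x_1+x_2,x_3,x_4$ in which $x_3x_4$ has coefficient $c\neq0$. After changing $x_3,x_4$ and rescaling $F$, we get $g=x_3x_4+(x_1+x_2)^2$. In the chart $x_2=1$, with $z=x_1+1$,
\[
f=(1+z)(x_3x_4+z^2)+q^2,
\]
and $Z=\{x_3=x_4=z^2=0\}$ near $p$. So $\gamma'$ has order $2$ in Lemma \ref{lem:local} (ii), and $p$ has type $A_1$ or $A_2$. The quadratic part of $f$ shows that the type is $A_2$ exactly when $\partial_zq(p)=1$. This gives (II). Both types arise by rescaling a general $q$ with $q(p)=0$.
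\end{proof}

\subsection{The case $c=0$}

Here the Hessian matrix of $F$ is $(l_{ij}^2)$, with Pfaffian $P^2$, and $F_i=\sum_jx_jl_{ij}^2$. So a critical point lies in the kernel of the Hessian at that point, and as sets
\begin{equation}
\label{eq:ZP}
Z\subset\{P=0\}.
\end{equation}

\begin{prop}
\label{prop:nonord}
Assume that $c=0$ and that $X$ is not strange. Then $\nu\leq10$. If $d_0\geq4$, then $F\equiv lh$ or $F\equiv g_1g_2$. If $d_0\geq5$, then $F\equiv l_1l_2g$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:d3} we may assume $d_0\geq4$.

\emph{Case 1: $P=0$.} The values of the Hessian form a linear space of decomposable alternating forms on $K^4$. Such forms have a common kernel vector or a common linear factor. The first alternative means that $X$ is strange. So we can arrange $l_{12}=l_{13}=l_{23}=0$, and $F\equiv x_4h$ with $h=\sum x_il_{i4}^2$. Then $Z$ is the union of the plane cubic $\{x_4=h=0\}$ and of $\{l_{14}=l_{24}=l_{34}=0\}$, which is at most a line. Thus $d_0=4$ and $\nu\leq8$.

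\emph{Case 2: $P$ is irreducible.} By \eqref{eq:ZP} and Lemma \ref{lem:square}, we have $F\equiv Pg$ and $Z=\{P=g=0\}\cup\Sing P$. Thus $d_0=4$ and $\nu\leq9$.

\emph{Case 3: $P=l_1l_2\neq0$.} One of the planes $\Pi_i=\{l_i=0\}$, say $\Pi_1$, contains a reduced critical curve of degree at least $2$. By Lemma \ref{lem:square}, $F\equiv l_1h$ and $Z\cap\Pi_1=\{l_1=h=0\}$. Since $d_0\geq4$, the plane $\Pi_2$ differs from $\Pi_1$ and contains a further critical curve.

If $F|_{\Pi_2}$ is not a square, Lemma \ref{lem:square} shows that this curve is a line $\{m=0\}$, and that $d(F|_{\Pi_2})=m^2\omega$ with $0\neq\omega\in H^0(\Omega^1_{\PP^2}(2))$. Such a form $\omega$ has a single zero. Hence $d_0=4$ and $\nu\leq6+2+1$.

If $F|_{\Pi_2}$ is a square, then $h=l_1m^2+l_2g$ for some $m$ and $g$, so $F\equiv l_1l_2g$. By Lemma \ref{lem:square} (iii) and \eqref{eq:ZP}, the set $Z$ is a curve of degree at most $5$, without isolated points. Hence $\nu\leq10$.
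\end{proof}

\subsection{Strange quartics}

\begin{prop}
\label{prop:strange}
If $X$ is strange, then $\sum_p\tau_p=28$. If moreover $\nu\geq11$, then the singularities are among those listed in {\rm (III)}, and $S$ is a supersingular K3 surface.
\end{prop}

\begin{proof}
Let $F_4=0$. Then $F_1,F_2,F_3$ are the maximal minors of
\[
\begin{pmatrix}x_1&x_2&x_3\\ l_{23}^2&l_{13}^2&l_{12}^2\end{pmatrix}.
\]
As $\dim Z\leq1$, the Hilbert--Burch theorem gives a resolution
\[
0\to\hol(-4)\oplus\hol(-5)\to\hol(-3)^3\to\sI_Z\to0 .
\]
So $Z=\Gamma$ has degree $7$, and $T=Z\cap X$ has length $28$.

Let $\nu\geq11$, so that $\sum(\tau_p-2)\leq6$. By Lemma \ref{lem:local}, a singular point with non-zero Hessian has type $A_{2k-1}$ and $\tau_p=2k$. If all singular points are of this kind, the $k$'s form a partition of $14$ into at least $11$ parts. This gives the first seven configurations.

Let $p$ be a singular point with zero Hessian. If $p=e_4$, the $l_{ij}$ do not involve $x_4$. Then $Z$ is a cone of multiplicity $7$ at $p$, and $\tau_p\geq14$, which is too large. So we may take $p=e_1$. Write $f=m^2+\varphi+\cdots$ with $\varphi$ a cubic form. The scheme $T$ is defined by the three functions $f,\partial_2f,\partial_3f$, each of order at least $2$. Hence $\tau_p=8$, there are $10$ other singular points, all nodes, and the initial forms $m^2,\partial_2\varphi,\partial_3\varphi$ have no common zero in $\PP^2$. So the plane cubic $\{\varphi=0\}$ has no singular point on the line $\{m=0\}$. In particular it does not contain this line.

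The blow-up of $X$ at $p$ has local equations $m^2+t(\varphi+t\cdots)=0$. Its singular points over $p$ are the intersection points of the line and the cubic. A point of intersection multiplicity $k$ has type $A_{2k-1}$, since $t$ and $\varphi+t\cdots$ are part of a coordinate system there. Thus one blow-up leaves $3A_1$, $A_1+A_3$ or $A_5$, and $p$ is a rational double point of type $D_4$, $D_5$ or $E_6$, respectively.

For the last assertion we argue as in \cite[\S3]{CS2}. Setting $w=x_4^2$ exhibits $X$ as a purely inseparable double cover of
\[
Y=\{aw^2+wg+b=0\}\subset\PP(1,1,1,2).
\]
If $a=0$, then $g\neq0$ because $X$ is not a cone, so $Y$ is rational. If $a\neq0$, the cover is flat, so $Y$ is normal, and $\omega_Y=\hol_Y(-1)$. Then $Y$ is birationally ruled and dominated by a K3 surface, hence again rational. Therefore $S$ is unirational, and it is supersingular by \cite{Sh}.
\end{proof}

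\begin{ex}
\label{ex:strange}
All ten configurations in (III) occur within the single class
\[
F=x_1x_2x_4^2+x_2x_3^3+x_1^3x_3+q^2.
\]
The partial derivatives have no common factor and vanish on the curve of degree $7$ parametrized by $(t^3,t^7,t,1)$. So this curve is $Z$. Its point at infinity is $e_2$. On $Z$ we have $F=r(t)^2$ with $r=t^5+q(t^3,t^7,t,1)$. Up to a scalar, $r$ can be any element of
\[
R=\langle1,t,\dots,t^8,t^{10},t^{14}\rangle
\]
in which $t^5$ occurs. Since $\partial_1\partial_2F=x_4^2$, a root of $r$ of multiplicity $k$ gives a point of type $A_{2k-1}$. Let $\pi$ be one of
\[
1,\quad t^2,\quad t^3,\quad t^2(t+1)^2,\quad t^4,\quad t^3(t+1)^2,\quad (t^3+t^2+t)^2 .
\]
A general multiple $r\in R$ of $\pi$ has degree $14$ and involves $t^5$. The roots of $r/\pi$ are simple and differ from those of $\pi$, because we are free to add a linear polynomial to $r/\pi$. This yields the first seven configurations.

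Next take $q=x_2m+\alpha x_4^2$, where $\alpha$ is general and $m$ is $x_1+x_4$, $x_1+x_3$ or $x_1$. Then $r$ has $10$ simple roots. At $e_2$ we have $f=m^2+(x_1x_4^2+x_3^3)+\cdots$. By the preceding proof, this point has type $D_4$, $D_5$ or $E_6$, respectively.
\end{ex}

\subsection{Proof of Theorem \ref{thm:main}}
\label{ss:pf}

Propositions \ref{prop:ord}, \ref{prop:nonord}, \ref{prop:strange} and Example \ref{ex:strange} give everything except that $S$ is ordinary in cases (I) and (II). For any quartic with rational double points,
\[
H^2(\hol_S)=H^2(\hol_X)\cong H^3(\hol_{\PP^3}(-4)).
\]
Frobenius sends the generator $(x_1x_2x_3x_4)^{-1}$ to the class of $F\cdot(x_1x_2x_3x_4)^{-2}$, which is $c$ times the generator. So $S$ is ordinary if and only if $c\neq0$. This proves Theorem \ref{thm:main}, and with it Corollary \ref{cor:12}. \qed

\section{The varieties of nodal quartics}

In this section we replace $\sF_\nu$ by the cone over it in $V$, which raises dimensions by one.

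\begin{lemma}
\label{lem:lower}
The set $\sF_\nu\subset V$ is locally closed, and each of its components has dimension at least $35-\nu$.
\end{lemma}

\begin{proof}
The quartics with at most nodes form an open set. On it $\nu$ is half the length of $T$, hence upper semicontinuous. The tuples $(F,p_1,\dots,p_\nu)$ with distinct singular points $p_i$ are locally defined by $4\nu$ equations in $V\times(\PP^3)^\nu$. The open subset where $F$ is nodal with at most $\nu$ nodes maps onto $\sF_\nu$ with finite fibres.
\end{proof}

\subsection{Finite critical schemes}

\begin{lemma}
\label{lem:general}
For a general class in $\bar V$, and also for a general class with $c=0$, the scheme $Z$ consists of $10$ points of length $2$. Over $\bar V$, the monodromy of these points is transitive on the subsets of any given cardinality.
\end{lemma}

\begin{proof}
The point $e_4$ is critical if and only if the three monomials $x_ix_4^3$, $i\leq3$, do not occur in $F$. So the pairs consisting of a class and a critical point form a vector bundle over $\PP^3$. Its total space has dimension $25$, or $24$ if we impose $c=0$. It maps onto $\bar V$, or onto $\{c=0\}$, because $c_3(\Omega^1(4))\neq0$. The pairs where the point is isolated of length $2$ form an open subset, which contains $(x_1x_2x_4^2+x_3^3x_4,\,e_4)$. Its complement has smaller dimension, so the first claim follows from Lemma \ref{lem:20}.

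We check that for a general class no four critical points are coplanar. We can write
\[
F\equiv x_1x_2\,l(x_1,x_2)^2+x_3h(x_1,x_2)+x_4h'(x_1,x_2)\mod(x_3,x_4)^2 .
\]
Three given points of the line $x_3=x_4=0$ are critical exactly when $l,h,h'$ vanish at them. These are $8$ conditions, while collinear triples depend on $7$ parameters. Next, the monomials $x_i^2x_jx_k$ with distinct indices are critical at all coordinate points. Their differentials span the fibre of $\Omega^1(4)$ at $(1,1,1,0)$, and also at $(1,1,1,1)$. Hence four coplanar points, no three collinear, impose $12$ conditions, while they depend on $11$ parameters. Likewise, five points in general position impose $15$ conditions.

Over a dense open subset of $\bar V$, the ordered $5$-tuples of distinct critical points therefore form an open subset of a vector bundle over $\mathrm{PGL}_4$. This is irreducible, so the monodromy is $5$-transitive. Passing to complements, it is transitive on $j$-element subsets for all $j\leq10$.
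\end{proof}

\begin{lemma}
\label{lem:ten}
Assume that $c\neq0$ and that $Z$ consists of $10$ points of length $2$. Then these points are nodes of the symmetroid $G$, and no quadric contains them all.
\end{lemma}

\begin{proof}
At $p\in Z$ the matrix $M$ has rank exactly $2$, for otherwise $G$ would have multiplicity at least $3$ and zero Hessian. Splitting off an invertible $2\times2$ block of $M$ over the local ring leaves a symmetric block with diagonal entries $u,v$ and off-diagonal entry $z$. Then $G$ is a unit times $uv+z^2$, and the $3\times3$ minors of $M$ generate $(u,v,z)$. The ideal of $Z$ has colength $2$ and lies in $(u,v,z^2)$. Hence $(u,v,z)$ is the maximal ideal, and $p$ is a node of $G$.

So the homogeneous ideal of the $3\times3$ minors defines the $10$ reduced points, and it has grade $3$. By a theorem of Kutz \cite{Ku}, valid over any noetherian ring, the ideal of submaximal minors of a symmetric matrix is perfect if it has grade $3$. Our ideal is therefore saturated, and it is generated by cubics.
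\end{proof}

The next proof uses the Cayley--Bacharach property of zero schemes of sections, as in \cite{GH}. The operator $D$ converts it from a statement about quartics into one about quadrics.

\begin{prop}
\label{prop:indep}
Let $X$ be nodal with $Z$ finite, and suppose that the nodes impose $\nu-\delta$ conditions on quadrics. Then $\delta\leq1$, and $\delta=1$ implies $\nu=10$ and $c=0$.
\end{prop}

\begin{proof}
By a \emph{relation} we mean a linear form on $H^0(\hol_Z(4))$ which vanishes on all quartics. The twisted Koszul complex
\[
0\to\hol(-4)\to\Omega^1_{\PP^3}\to\Theta_{\PP^3}\to\hol(4)\to\hol_Z(4)\to0
\]
is exact. Since $H^1(\Theta_{\PP^3})=H^2(\Omega^1_{\PP^3})=0$, the space of relations has dimension $h^1(\sI_Z(4))\leq h^3(\hol(-4))=1$. The complex itself defines a class
\[
\kappa\in\mathrm{Ext}^3(\hol_Z(4),\hol(-4))=H^0(\hol_Z(4))^\vee .
\]
This class is a relation, because its pull-back to $\hol(4)$ is zero. Being the Koszul class, it generates $\mathrm{Ext}^3$ as a free $\hol_Z$-module of rank one. Consequently, a non-zero relation can factor through $H^0(\hol_T(4))$ only if $T=Z$.

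Represent each node $p$ by a vector, and put $\mu_p(H)=D(FH)(p)$ for $H\in V$. Choose coordinates with $p=e_4$ and $f=x_1x_2+x_3^2+\cdots$. Then $T=\{x_1=x_2=x_3^2=0\}$ near $p$, and $\mu_p(H)$ is the coefficient of $x_1x_2x_3x_4^5$ in $FH$:
\[
\mu_p(H)=\partial_3H(p)+cH(p).
\]
Thus $\mu_p$ comes from a non-zero linear form on the stalk of $\hol_T(4)$ at $p$.

All partial derivatives of the quartic $D(FH)$ vanish, so it is the square of a quadric. If $\sum\alpha_pq(p)=0$ for all quadrics $q$, it follows that $\sum\alpha_p^2\mu_p$ is a relation. In this way we get a $\delta$-dimensional space of relations factoring through $T$. Hence $\delta\leq1$. If $\delta=1$, then $T=Z$, so $\nu=10$, and $c=0$ by Lemma \ref{lem:ten}.
\end{proof}

\subsection{The ordinary families}
\label{ss:families}

For $d=0,3,4,5,6$, let $B_d\subset\bar V$ be the closure of the set of classes in the second column of Table \ref{tab}. A general surface as in the third column is singular along a curve of degree $d$, and has $n_d$ nodes besides. Adding a square to a reducible quartic is a classical way to produce nodes, see \cite{Je}.

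\begin{table}[ht]
\begin{tabular}{c||c|l|c|c}
$d$ & class & symmetroid $G$ & $n_d$ & $\dim B_d$\\
\hline\hline
0 & any & symmetroid of a general class & 10 & 25\\
3 & $lh$ & plane and four-nodal cubic & 4 & 19\\
4 & $g_1g_2$ & two quadric cones & 2 & 17\\
5 & $l_1l_2g$ & two planes and a quadric cone & 1 & 15\\
6 & $l_1l_2l_3l_4$ & four planes & 0 & 13
\end{tabular}
\medskip
\caption{Five families of symmetroids}
\label{tab}
\end{table}

\begin{lemma}
\label{lem:B}
The variety $B_d$ is irreducible of dimension $25-2d$. Its general class has $c\neq0$, and its symmetroid is a general surface as in the third column.
\end{lemma}

\begin{proof}
Irreducibility is clear, and for $d=0$ there is nothing more to prove. For $d=3,4,5,6$ the products in the second column form subvarieties of $V$ of dimensions $23,19,16,13$. In the first three cases we can add $(lm)^2$, $(\alpha g_1+\beta g_2)^2$ and $\alpha(l_1l_2)^2$, respectively, without changing the shape of the product. Hence $\dim B_d\leq25-2d$.

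Cubic forms with four linearly independent nodes depend on $16$ parameters, and quadratic forms defining cones on $9$. So the forms $G'$ in the third column make up an irreducible family of dimension $25-2d$. A general one has $c\neq0$, since $x_1x_2x_3x_4$ is a limit of them. Its symmetroid is $G'+q^2$, where $q$ vanishes on $\Sing G'$ by Lemma \ref{lem:sym}.

We claim that $q=0$. For $d=3$, the quadric would consist of the given plane and a plane through the four nodes. For $d=4$, it would be a member of the pencil spanned by the cones, passing through both vertices. For $d=5$, it would be $l_1l_2$ and pass through the vertex. For $d=6$, it would contain four planes. None of this is possible. Thus $G'$ is its own symmetroid, so it is determined by its class, and the lemma follows.
\end{proof}

For $0\leq j\leq n_d$, let $\sN_{d,j}\subset V$ be the closure of the set of quartics $G+q^2$, where $G$ is general in row $d$ and $q$ vanishes at $j$ of the $n_d$ nodes of $G$.

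\begin{prop}
\label{prop:N}
The variety $\sN_{d,j}$ is irreducible of dimension $35-2d-j$. Its general member lies in $\sF_{2d+j}$, is ordinary, and has a critical curve of degree $d$.
\end{prop}

\begin{proof}
The nodes of $G$ impose independent conditions on quadrics, and the monodromy is transitive on their $j$-element subsets. For $d=0$ this follows from Lemmas \ref{lem:general} and \ref{lem:ten}. For $d>0$ the nodes are linearly independent points, and prescribing them in any order gives an irreducible family of surfaces $G$. Since $G+q^2$ determines $G$ and $q$, the variety $\sN_{d,j}$ is irreducible of dimension $(25-2d)+(10-j)$.

Now apply Lemma \ref{lem:sym}. A general $q$ through the $j$ chosen nodes misses the other nodes. The chosen ones remain nodes of $G+tq^2$ for general $t$, as they are nodes for $t=0$. If $d>0$, the quadrics through the chosen nodes have no other base points, and they define an immersion away from these nodes and the lines joining them. So a general one meets the double curve of $G$ transversally, in $2d$ points where $G$ has normal crossings. At those points $f=uv+z^2$. The surface is ordinary by \ref{ss:pf}.
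\end{proof}

\subsection{A supersingular family with 10 nodes}
\label{ss:special}

\begin{prop}
\label{prop:special}
Exactly one irreducible component $\sN^*$ of $\sF_{10}\cap\{c=0\}$ dominates the hyperplane $\{c=0\}\subset\bar V$. It has dimension $25$. Its general member is supersingular, and in suitable coordinates it has the equation
\begin{equation}
\label{eq:special}
\det\begin{pmatrix}
l_{13}^2+x_2x_4&l_{14}^2+x_2x_3\\
l_{23}^2+x_1x_4&l_{24}^2+x_1x_3
\end{pmatrix}=0.
\end{equation}
\end{prop}

\begin{proof}
Take a general class with $c=0$. The bivectors annihilated by all values of the Hessian form a general line in $\PP(\Lambda^2K^4)$. This line meets the Grassmannian in two points, which represent skew lines of $\PP^3$. We take them to be $e_1\wedge e_2$ and $e_3\wedge e_4$, so that $l_{12}=l_{34}=0$. The class is then represented by
\[
F^0=\sum_{i\leq2<j}x_ix_jl_{ij}^2=x_1\partial_1F^0+x_2\partial_2F^0,
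\]
which vanishes on $Z$. By \eqref{eq:ZP} and Lemma \ref{lem:general}, each quartic $F^0+tP^2$ is singular exactly at the $10$ points of $Z$.

Let $p$ be one of them. Pass for the moment to coordinates with $p=e_4$ in which $l_{12}(p)=1$ and the other $l_{ij}$, $i<j$, vanish at $p$. As $Z$ has length $2$ at $p$, the coefficient of $x_3^3$ in $f$ is non-zero. It equals $(\partial_3l_{34})^2=(\partial_3P(p))^2$. So for all but one $t$, the quadratic part of $F^0+tP^2$ at $p$ is $x_1x_2+m^2$ with $m$ involving $x_3$, and $p$ is a node.

By Proposition \ref{prop:indep}, every quadric through the $10$ points is a multiple of $P$. Hence the members of $\sF_{10}$ in our class form a dense open subset of the line $\{F^0+tP^2\}$. This proves the first two assertions.

For $t\neq0$, we multiply the equation by $t$ and rescale the $l_{ij}$ to obtain $F^0+P^2$, which is the determinant in \eqref{eq:special}. Combining its rows with coefficients $s^2$ and $1$, we see that $X$ is swept out by a pencil of complete intersections
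\[
m_1^2+yx_4=m_2^2+yx_3=0,\qquad y=x_1+s^2x_2 .
\]
All tangent lines of such a curve pass through the point $y=x_3=x_4=0$. By Samuel's theorem \cite[IV.3.9]{Ha}, the only smooth curves with this property are lines and conics. So these quartic curves, including the geometric generic one, are singular, and their components are rational. Thus $S$ is uniruled, hence supersingular by \cite{Sh}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nodal}}

By Theorem \ref{thm:main}, we have $\sF_{11}\subset\sN_{5,1}$ and $\sF_{12}\subset\sN_{6,0}$, and $\sF_\nu$ is empty for $\nu=13$ and $\nu\geq15$. Together with Proposition \ref{prop:strange}, it also shows that $\sF_{14}$ is a non-empty open subset of the variety of strange quartics. That variety is the image of a vector bundle of rank $22$ over $\PP^3$. For a normal quartic the point of $\PP^3$ is unique, since $F_3=F_4=0$ would give $F\equiv x_1x_2l^2$ and $\dim Z\geq2$. So $\sF_{14}\subset V$ is irreducible of dimension $25$.

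Now let $W$ be a component of $\sF_\nu$ with $\nu\leq10$, let $\bar W$ be the closure of its image in $\bar V$, and let $F\in W$ be general. By Proposition \ref{prop:strange}, $X$ is not strange. Every component of $\Gamma$ meets $X$, necessarily in nodes. So Lemma \ref{lem:local} (ii) shows that $\Gamma$ is reduced and carries exactly $2d$ nodes. The other $n=\nu-2d$ nodes are isolated points of $Z$. Say that they impose $n-\delta$ conditions on quadrics.

A quartic $F+q^2\in W$ near $F$ passes through the same isolated points of $Z$ as $F$ does. So the fibre of $W\to\bar W$ has dimension at most $10-n+\delta\leq10$ at $F$. By Lemma \ref{lem:lower},
\begin{equation}
\label{eq:W}
\dim\bar W\geq25-2d-\delta\qquad\text{and}\qquad\dim\bar W\geq15 .
\end{equation}
Since $Z$ is defined by cubics, no four of its isolated points are collinear. Any four of them thus impose independent conditions on quadrics, and
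\begin{equation}
\label{eq:delta}
\delta\leq\max(0,n-4).
\end{equation}
In particular $\delta=0$ for $d\geq3$. We go through the values $d=0,\dots,5$.

\subsubsection*{The case $d=0$}
If $\delta=0$, then $\bar W=\bar V$ and $W\subset\sN_{0,\nu}$. Otherwise Proposition \ref{prop:indep} gives $\delta=1$, $\nu=10$ and $c=0$. Then $\bar W=\{c=0\}$ by \eqref{eq:W}, so $W=\sN^*$.

\subsubsection*{The case $d=1$}
Lemma \ref{lem:20} gives $\lambda=14$, so $n\leq7$ and $\delta\leq3$. Hence $\dim\bar W\geq20$. But the classes which are critical along $\{x_1=x_2=0\}$ are spanned by the $15$ non-square monomials in $(x_1,x_2)^2$. Moving the line gives $\dim\bar W\leq15+4$, a contradiction.

\subsubsection*{The cases $d=2,3$}
The classes which are critical along two given skew lines are spanned by the $5$ non-square monomials of bidegree $(2,2)$. As $5+8<15$, the curve $\Gamma$ contains no two skew lines. So it contains a plane curve of degree at least $2$, or it is a twisted cubic.

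Suppose that $\Gamma$ is a twisted cubic. Then $F|_\Gamma$ is the square of a section of $\hol_\Gamma(2)$, which lifts to a quadric $q$. The quartic $F+q^2$ is singular along $\Gamma$. The net of quadrics through $\Gamma$ makes the blow-up of $\PP^3$ along $\Gamma$ a $\PP^1$-bundle over $\PP^2$, so $F+q^2$ is a quadratic form in three quadrics. A ternary quadratic form is a product plus a square. Hence $F\equiv g_1g_2$, and $Z$ contains the scheme $\{g_1=g_2=0\}$. This contradicts $d=3$.

Therefore Lemma \ref{lem:square} gives $F\equiv lh$ and $d=3$. By \eqref{eq:W}, $\bar W=B_3$.

\subsubsection*{The case $d=4$}
By Propositions \ref{prop:ord} and \ref{prop:nonord}, $F\equiv lh$ or $F\equiv g_1g_2$. In the first case, Lemma \ref{lem:square} (iii) shows that $\Gamma$ consists of a plane cubic and a line outside its plane. Take $l=x_4$ and the line $\{x_1=x_2=0\}$. Then the class of $F$ lies in the span of the $8$ non-square monomials in $x_4(x_1,x_2)^2$. So $\dim\bar W\leq8+3+4<17$, against \eqref{eq:W}. Hence $F\equiv g_1g_2$ and $\bar W=B_4$.

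\subsubsection*{The case $d=5$}
The same propositions give $F\equiv l_1l_2g$, and $\bar W=B_5$ by \eqref{eq:W}.

\medskip

For $d=3,4,5$, Lemmas \ref{lem:sym} and \ref{lem:B} now show that $W\subset\sN_{d,n}$. Altogether, for $\nu\leq12$ the variety $\sF_\nu$ is covered by the $\sN_{d,j}$ with $2d+j=\nu$, together with $\sN^*$ if $\nu=10$. By Propositions \ref{prop:N} and \ref{prop:special}, these are irreducible of the same dimension $35-\nu$, and their general members lie in $\sF_\nu$. They are distinguished by $d$ and by the vanishing of $c$. So they give exactly the components of $\sF_\nu$.

The five rows of Table \ref{tab} contribute one component for each $\nu$ in the ranges
\[
0\leq\nu\leq10,\quad6\leq\nu\leq10,\quad8\leq\nu\leq10,\quad10\leq\nu\leq11,\quad\nu=12,
\]
respectively. Adding $\sN^*$ and $\sF_{14}$, we obtain the numbers stated in Theorem \ref{thm:nodal}. \qed

\end{document}
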